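\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathsf{BC}}
\newcommand{\RAT}{\mathsf{RAT}}
\newcommand{\SBC}{\mathsf{SBC}}
\newcommand{\GER}{\mathsf{GER}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\BPHP}{\mathrm{BPHP}}
\newcommand{\lneg}[1]{\overline{#1}}

\title{A short proof of the lower bound\\ for set-blocked clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The proof system $\SBC^-$ strengthens resolution by allowing the addition
  of set-blocked clauses over the variables of the input formula.
  Yolcu showed that the bit pigeonhole principle with $n$ holes requires
  $\SBC^-$ proofs of size $2^{\Omega(n)}$, and he deduced that two related
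  systems, $\RAT^-$ and $\GER^-$, are exponentially separated from $\SBC^-$.

  We prove the lower bound by one elementary count, which needs no normal form
  for proofs, no restricted proofs, no width lower bound, and no probability
  estimates. It also raises the bound from $2^{n/64}$ to $(3/2)^{n/2}$.
  The same count then gives both separations with a single family of formulas.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A mathematician who wants to refute the existence of some object may begin by
arguing that the object, if it exists, can be modified to have a convenient
extra property. The propositional version of this step adds to a formula a
clause that need not follow from it, but that can be made true by modifying any
satisfying assignment. Set-blocked clauses are of this kind, the modification
being to flip a designated set of variables.

This paper gives a simpler proof of Yolcu's theorem~\cite{Yol24} that resolution
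with set-blocked clauses, and without new variables, needs exponential size to
refute the bit pigeonhole principle. (All formal proofs considered here are
refutations.)

\subsection{Motivation}

\subsubsection{Proof complexity}

Rules of this kind are awkward for the usual lower bound methods. The validity
of a step depends on all the clauses present, and restricting a proof by an
assignment need not produce a proof~\cite{BT21}. The known arguments therefore
first transform the proof or pass to resolution. For set-blocked clauses we show
that it is possible to work with the proof as it is given.

\subsubsection{SAT solving}

Such rules are also used to justify the formula simplifications performed by SAT
solvers~\cite{JHB12}, and some solvers search for the added clauses
directly~\cite{HKSB17}. A lower bound for a rule limits every solver whose
reasoning the rule captures, and a short proof of the bound makes the reason for
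the limitation easier to see.

\subsection{Background}

Kullmann~\cite{Kul99} studied resolution with blocked clauses ($\BC$) and a
strengthening that he called generalized extended resolution ($\GER$). Two other
strengthenings of $\BC$ use resolution asymmetric tautologies ($\RAT$), due to
J\"arvisalo, Heule, and Biere~\cite{JHB12}, and set-blocked clauses ($\SBC$),
due to Kiesl, Seidl, Tompits, and Biere~\cite{KSTB18}. All four systems simulate
extended resolution ($\ER$)~\cite{Tse68} when new variables are available. A
superscript ``$-$'' indicates that they are not. Formal definitions appear in
Section~\ref{sec:preliminaries}.

Buss and Thapen~\cite{BT21} proved that the bit pigeonhole principle $\BPHP_n$
is hard for $\RAT^-$. Yolcu and Heule~\cite{YH23} separated several of the
systems by placing ``guarded'' extension variables in formulas, and they asked
whether $\RAT^-$ and $\GER^-$ are exponentially separated from $\SBC^-$.

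Yolcu~\cite{Yol24} answered both questions after proving that $\BPHP_n$ is hard
for $\SBC^-$. His lower bound has five steps. He moves the set-blocked clauses
to the front of the proof, shows that each of them mentions every pigeon,
estimates the probability that a random partial matching satisfies a wide
clause, restricts the proof, and applies a width lower bound from~\cite{BT21}.
For the two separations he uses two different constructions, and for each he
shows how to turn a short $\SBC^-$ proof of the new formula into one of the
original formula.

\subsection{Results}

We first reprove the lower bound, with an explicit constant.\footnote{Throughout,
$n \geq 2$ is a power of two. As in~\cite{Yol24}, other values of $n$ are
handled by rounding down to a power of two, which at worst halves the exponent.}

\begin{theorem}\label{thm:main}
  Every $\SBC^-$ proof of $\BPHP_n$ has size at least $(3/2)^{n/2}$.
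\end{theorem}

The argument in~\cite{Yol24} gives $2^{n/64}$. The exponent is optimal up to a
constant factor, since tree-like resolution refutes $\BPHP_n$ in
size $2^{O(n)}$~\cite{DGM18}.

Of the five steps above we keep only the second, which we reprove. Two
observations replace the rest. First, a clause that mentions all $n+1$ pigeons
is never falsified by a partial matching, so set-blocked clauses can be treated
exactly like initial clauses. Second, the holes form $n/2$ pairs of
complementary strings. We give each of $n/2$ pigeons its own pair and three
options: one hole, the other hole, or no hole. Each of the $3^{n/2}$
combinations is charged to a resolution step, and each step rules out one option
for every one of these pigeons.

Charging assignments to clauses is Haken's bottleneck method~\cite{Hak85}, later
simplified by Beame and Pitassi~\cite{BP96}. Removing an unmentioned pigeon to
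make room for another is the usual Adversary move in the Prover--Adversary
game~\cite{Pud00}, which also underlies the width bound in~\cite{BT21}. Random
partial matchings were applied to the binary encoding
in~\cite{BT21,DGGM20,Yol24}. We have not seen the count with three options in
earlier work.

Our second theorem contains both separations of~\cite{Yol24}.

\begin{theorem}\label{thm:separation}
  There are unsatisfiable formulas $H_n$, with $n^{O(1)}$ variables and clauses,
  that have proofs of size $n^{O(1)}$ in both $\RAT^-$ and $\GER^-$, while every
  $\SBC^-$ proof of $H_n$ has size at least $(3/2)^{n/2}$.
\end{theorem}

The lower bounds are proved from the definitions. The only outside result that
we use is the polynomial upper bound for the pigeonhole principle in $\ER$, and
it is needed only for the upper bounds in Theorem~\ref{thm:separation}.

\section{Preliminaries}
\label{sec:preliminaries}

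Our definitions are those of~\cite{YH23,Yol24}. We write $[n]$
for $\{1,\dots,n\}$.

\subsection{Propositional logic}

The negation of a literal $p$ is $\lneg{p}$, and
$\lneg{L} = \{\lneg{p} : p \in L\}$ for a set $L$ of literals. Such a set is
\emph{tautological} if $L \cap \lneg{L} \neq \varnothing$. A \emph{clause} is a
nontautological set of literals, read as a disjunction, and a \emph{formula} is
a set of clauses, read as a conjunction. The empty clause is~$\bot$.

Assignments may be partial, and we describe an assignment by the set of literals
that it makes true. It \emph{satisfies} a clause if it makes some literal of the
clause true. It \emph{falsifies} a clause if it makes every literal of the
clause false, so in particular it must assign all of the clause's variables.

\subsection{Proof complexity and resolution}

A \emph{weakening} of a clause is a clause that contains it. If $A \lor v$ and
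$B \lor \lneg{v}$ are clauses, the variable $v$ occurs in neither $A$ nor $B$,
and $A \cup B$ is nontautological, then $A \lor B$ is their \emph{resolvent},
with \emph{pivot}~$v$. An assignment that falsifies the resolvent and assigns
the pivot falsifies one of the two premises.

A \emph{resolution proof} of $\Gamma$ is a sequence of formulas that starts with
$\Gamma$ and ends with a formula containing $\bot$, in which each step adds a
resolvent or a weakening of clauses already present. Its \emph{size} is the
length of the sequence. We write $\Gamma \vdash_1 L$ if $\Gamma$, together with
the unit clauses $\lneg{p}$ for $p \in L$, has a resolution proof in which every
resolution step has a unit premise. This holds whenever $L$ is tautological or
contains a clause of~$\Gamma$.

An \emph{$\ER$ proof} of $\Gamma$ is a pair $(\Lambda,\Pi)$, of size
$|\Lambda|+|\Pi|$. Here $\Lambda$ consists of the \emph{extension clauses}
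\begin{equation}\label{eq:extension}
  \lneg{e_i} \lor a_i, \qquad \lneg{e_i} \lor b_i, \qquad
  e_i \lor \lneg{a_i} \lor \lneg{b_i} \qquad (i = 1,\dots,t),
\end{equation}
where $e_1,\dots,e_t$ are distinct variables not in $\Gamma$, and $a_i,b_i$ are
literals over the variables of $\Gamma$ and $e_1,\dots,e_{i-1}$. The second
component $\Pi$ is a resolution proof of $\Gamma \cup \Lambda$ over the
variables of that formula.

\subsection{Redundancy criteria}

\begin{definition}
  Let $C$ be a clause and $\Gamma$ a formula. With respect to $\Gamma$, the
  clause $C$ is
  \begin{itemize}
  \item \emph{blocked} for $p \in C$ if
    $(C \setminus \{p\}) \cup (D \setminus \{\lneg{p}\})$ is tautological
    whenever $\lneg{p} \in D \in \Gamma$;
  \item a \emph{resolution asymmetric tautology} (RAT) for $p \in C$ if
    $\Gamma \vdash_1 (C \setminus \{p\}) \cup (D \setminus \{\lneg{p}\})$
    whenever $\lneg{p} \in D \in \Gamma$;
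  \item \emph{set-blocked} for a nonempty $L \subseteq C$ if
    $(C \setminus L) \cup (D \setminus \lneg{L})$ is tautological
    whenever $D \in \Gamma$ meets $\lneg{L}$ and is disjoint from $L$.
  \end{itemize}
\end{definition}

The systems $\BC$, $\RAT$, and $\SBC$ extend resolution with steps that add a
clause of the corresponding kind with respect to the current formula.

\begin{definition}
  A \emph{$\GER$ proof} of $\Gamma$ is a pair $(\Lambda,\Pi)$, of size
  $|\Lambda|+|\Pi|$, such that $\Pi$ is a resolution proof of
  $\Gamma \cup \Lambda$, and $\Gamma \cup \Lambda$ can be obtained from some
  subset of $\Gamma$ by adding blocked clauses one at a time.
\end{definition}

In $\BC^-$, $\RAT^-$, $\SBC^-$, and $\GER^-$, a proof of $\Gamma$ may use only
variables that occur in~$\Gamma$.

We use set-blockedness only through the next property. It is the reason that the
rule is sound~\cite{KSTB18}, and it appears in~\cite{Yol24} in the language of
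projections.

\begin{lemma}\label{lem:witness}
  If $C$ is set-blocked for $L$ with respect to $\Gamma$, then the assignment
  $\tau = L \cup \lneg{C \setminus L}$ satisfies every $D \in \Gamma$ that
  meets~$\lneg{L}$.
\end{lemma}
\begin{proof}
  This is clear if $D$ meets $L$. Otherwise
  $(C \setminus L) \cup (D \setminus \lneg{L})$ is tautological. Neither of its
  two parts is, so $D$ contains the negation of a literal of $C \setminus L$.
\end{proof}

\section{Lower bound for the bit pigeonhole principle}
\label{sec:lower-bound}

Let $n = 2^k$ with $k \geq 1$. The \emph{pigeons} are the elements of $[n+1]$,
and the \emph{holes} are the strings in $\{0,1\}^k$. Pigeon $x$ has variables
$p^x_1,\dots,p^x_k$, called its \emph{bits}. For a hole $h$, let $[x \neq h]$ be
the clause on these $k$ variables that is false exactly when they spell $h$.
Then
\[
  \BPHP_n = \bigl\{\, [x \neq h] \lor [y \neq h] :
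  x,y \in [n+1],\ x \neq y,\ h \in \{0,1\}^k \,\bigr\}.
\]
A set of literals \emph{mentions} a pigeon if it contains one of the pigeon's
bits or its negation. Any variable that is not a bit of a pigeon is
\emph{auxiliary}. (Auxiliary variables play no role until
Section~\ref{sec:separations}.)

A \emph{partial matching} places some of the pigeons in distinct holes. We view
it as the assignment that sets the bits of each placed pigeon to its hole,
leaves the bits of the other pigeons unassigned, and sets all auxiliary
variables to~$0$. Call a clause \emph{safe} if no partial matching falsifies it.
The clauses of $\BPHP_n$ are safe, because falsifying one requires two pigeons
in the same hole.

Set-blocked clauses are safe too. The argument is Yolcu's~\cite[Section~3]{Yol24},
who used it to show that they mention all pigeons.

\begin{lemma}\label{lem:safe}
  Let $C$ be set-blocked for $L$ with respect to a formula containing $\BPHP_n$.
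  If $L$ mentions a pigeon, then $C$ is safe.
\end{lemma}
\begin{proof}
  Suppose that a partial matching falsifies $C$. It leaves some pigeon $y$
  unplaced, so $C$ does not mention $y$. Let $x$ be a pigeon mentioned by $L$,
  and let $\tau = L \cup \lneg{C \setminus L}$. Choose a hole $h$ that agrees
  with $\tau$ on those bits of $x$ that $\tau$ assigns. Then the clause
  $[x \neq h] \lor [y \neq h]$ of $\BPHP_n$ meets $\lneg{L}$ and is not
  satisfied by $\tau$, contrary to Lemma~\ref{lem:witness}.
\end{proof}

The following count is the core of the paper.

\begin{lemma}\label{lem:count}
  An $\SBC$ proof in which all initial clauses and all clauses added as
  set-blocked are safe has size at least $(3/2)^{n/2}$.
\end{lemma}
\begin{proof}
  Let $m = n/2$, and list the holes as $h_1,h_1',\dots,h_m,h_m'$, where $h_i'$
  is the bitwise complement of $h_i$. A \emph{seed} is a partial matching that
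  places no pigeon outside $[m]$ and takes one of three options for each pigeon
  $i \in [m]$: place it in $h_i$, place it in $h_i'$, or leave it unplaced.
  There are $3^m$ seeds.

  Order the clauses of the proof as they are added, initial clauses first, and
  fix the premises and pivot of each resolution step. \emph{Charge} a seed
  $\rho$ to the first clause $C$ that is falsified by some partial matching
  $\mu$ extending $\rho$. There is such a clause, since $\rho$ falsifies $\bot$.
  As $C$ is neither safe nor a weakening of an earlier clause, it was added by a
  resolution step. The matching $\mu$ falsifies neither premise, so it does not
  assign the pivot. Hence the pivot is a bit of a pigeon $z$ that $\mu$ leaves
  unplaced.

  We claim that $\rho$ places every pigeon $y \neq z$ that $C$ does not mention.
  Suppose that it does not place such a $y$, and remove $y$ from $\mu$ if $\mu$
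  places it. Now $y$ and $z$ are both unplaced, so some hole is vacant. Put $z$
  there. The resulting matching extends $\rho$, falsifies $C$, and assigns the
  pivot. It therefore falsifies a premise, contradicting the choice of~$C$.

  Now fix a clause $C$ to which some seed is charged. This also fixes $z$. For
  each $i \in [m]$, there is an option that no seed charged to $C$ takes:
  \begin{itemize}
  \item If $C$ contains a literal of pigeon $i$, then one of $h_i$ and $h_i'$
    makes that literal true, and the seed cannot place $i$ in that hole.
  \item If $i = z$, then the seed cannot place $i$ at all.
  \item In the remaining case, the claim shows that the seed cannot leave $i$
    unplaced.
  \end{itemize}
  So at most $2^m$ seeds are charged to $C$, and the proof has at least
  $3^m/2^m$ resolution steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In an $\SBC^-$ proof of $\BPHP_n$, every nonempty set of literals mentions a
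  pigeon. By Lemma~\ref{lem:safe}, all clauses added as set-blocked are safe, so
  Lemma~\ref{lem:count} applies.
\end{proof}

\section{Separations using guarded extension variables}
\label{sec:separations}

We start from a known upper bound.

\begin{fact}[{\cite{Coo76,BT21}}]\label{fact:ER}
  The formula $\BPHP_n$ has $\ER$ proofs of size $n^{O(1)}$.
\end{fact}

This follows from~\cite[Theorem~4.4]{BT21}, which gives polynomial-size proofs
in a system that $\ER$ simulates. Alternatively, one can define by extension a
variable for each statement ``pigeon $x$ is in hole $h$,'' derive the unary
pigeonhole clauses, and apply Cook's proof~\cite{Coo76}.

Fix such a proof $(\Lambda,\Pi)$, with extension variables $e_1,\dots,e_t$. Take
a further variable $g_A$ for each clause $A \in \BPHP_n$, and let
\begin{align*}
  V &= \{\, \lneg{e_i} \lor g_A \lor A : i \in [t],\ A \in \BPHP_n \,\}, \\
  W &= \{\, \lneg{g_A} \lor \lneg{p} : A \in \BPHP_n,\ p \in A \,\}, \\
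  H_n &= \BPHP_n \cup V \cup W.
\end{align*}
The formula $H_n$ is unsatisfiable and has $n^{O(1)}$ variables and clauses. All
variables of $(\Lambda,\Pi)$ occur in it.

This construction merges two earlier ideas. The clauses of $V$ are weakenings of
input clauses, like the guards that Yolcu and Heule~\cite{YH23} designed
for $\RAT^-$. They are also blocked, like the guards that Yolcu~\cite{Yol24}
designed for $\GER^-$.

\subsection{Separation of $\RAT^-$ from $\SBC^-$}

\begin{lemma}\label{lem:RAT}
  The formula $H_n$ has a $\RAT^-$ proof of size at most $|\Lambda|+|\Pi|$.
\end{lemma}
\begin{proof}
  Add the clauses~\eqref{eq:extension} in order, for $i = 1,\dots,t$. The first
  two are RATs for $\lneg{e_i}$, since no clause contains the literal $e_i$ yet.
  The third is a RAT for $e_i$. Indeed, a clause containing $\lneg{e_i}$ is
  either one of the first two, in which case the set to be checked is
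  tautological, or belongs to $V$, in which case the set contains a clause
  of $\BPHP_n$. Finish with the steps of~$\Pi$.
\end{proof}

For the lower bound, we only have to check the hypothesis of
Lemma~\ref{lem:count} again.

\begin{lemma}\label{lem:hard}
  Every $\SBC^-$ proof of $H_n$ has size at least $(3/2)^{n/2}$.
\end{lemma}
\begin{proof}
  Partial matchings set auxiliary variables to $0$, so any clause containing a
  negated auxiliary variable is safe. In particular, all clauses of $H_n$ are
  safe. By Lemma~\ref{lem:count}, it suffices to show that a clause $C$ added as
  set-blocked for $L$ is safe. We may assume that $C$ contains no negated
  auxiliary variable and, by Lemma~\ref{lem:safe}, that $L$ mentions no pigeon.
  Thus $L$ consists of positive literals $g_A$ and $e_i$. We apply
  Lemma~\ref{lem:witness} to $\tau = L \cup \lneg{C \setminus L}$.
  \begin{description}
  \item[Case 1:] \textit{Some $g_A$ is in $L$.}
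    For each $p \in A$, the assignment $\tau$ satisfies
    $\lneg{g_A} \lor \lneg{p}$, so it makes $p$ false. Since $L$ mentions no
    pigeon, this means that $p \in C$. Hence $C$ contains the safe clause $A$
    and is itself safe.
  \item[Case 2:] \textit{No $g_A$ is in $L$.}
    Then some $e_i$ is in $L$, and $\tau$ satisfies
    $\lneg{e_i} \lor g_A \lor A$ for every $A \in \BPHP_n$. It does not make
    $\lneg{e_i}$ true. Nor does it make $g_A$ true, because $g_A \notin L$ and
    $\lneg{g_A} \notin C$. So $\tau$ satisfies every clause of $\BPHP_n$, which
    is impossible. \qedhere
  \end{description}
\end{proof}

\subsection{Separation of $\GER^-$ from $\SBC^-$}

Since the formula is the same, only an upper bound remains to be proved.

\begin{lemma}\label{lem:GER}
  The formula $H_n$ has a $\GER^-$ proof of size at most $|\Lambda|+|\Pi|$.
\end{lemma}
\begin{proof}
  Start from the subset $\BPHP_n \cup W$ of $H_n$, in which no $e_i$ occurs, and
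  add the clauses~\eqref{eq:extension} in order. For each $i$, the first two are
  vacuously blocked for $\lneg{e_i}$. The third is blocked for $e_i$, since only
  the first two contain~$\lneg{e_i}$.

  Next add the clauses of $V$. The clause $\lneg{e_i} \lor g_A \lor A$ is
  blocked for $g_A$, because every clause containing $\lneg{g_A}$ has the form
  $\lneg{g_A} \lor \lneg{p}$ with $p \in A$. We have now obtained
  $H_n \cup \Lambda$, and the steps of $\Pi$ refute it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
  By Fact~\ref{fact:ER}, we have $|\Lambda|+|\Pi| = n^{O(1)}$.
  Lemmas~\ref{lem:RAT} and~\ref{lem:GER} give the upper bounds, and
  Lemma~\ref{lem:hard} gives the lower bound.
\end{proof}

\end{document}
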